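\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\Box$\medskip}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\begin{document}

\title{On the number of rhombus tilings and pseudoline arrangements
(an approach via contractions)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} \small Let $B_n$ be the number of rhombus tilings of the
zonogon $Z(n,2)$, or equivalently, of simple arrangements of $n$ pseudolines.
Knuth conjectured that $\log_2B_n\le n^2/2+o(n^2)$. The best upper bound known
to us is $0.6496\,n^2$, due to Dallant. We prove that
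$B_n\le(11/5)^{n^2/2}\,2^{O(n\log n)}$, so that $\log_2B_n<0.5688\,n^2$ for
large $n$. This removes more than half of the gap, but the conjecture itself
remains open. The proof represents a tiling by a smaller tiling and a membrane
in it, once for each color, and shows that one of these membranes belongs to a
small family. All computations can be checked by hand.

\medskip
{\em Keywords}\,: rhombus tiling, pseudoline arrangement, strongly separated
sets, membrane, cubillage, higher Bruhat order

\medskip
{\em AMS Subject Classification}\, 52C30, 05A16, 05B45
\end{quote}

\section{Introduction}\label{sec:intro}

We write $[n]$ for $\{1,\ldots,n\}$ and put $[0]:=\emptyset$. The difference of
sets $X,Y$ is denoted by $X-Y$, and $X\cup\{i\}$ and $X-\{i\}$ are shortened to
$Xi$ and $X-i$.

\medskip
\noindent\textbf{Definitions.} Sets $X,Y\subseteq[n]$ are \emph{strongly
separated} if there is no triple $i<j<k$ with $i,k$ in one of $X-Y$, $Y-X$ and
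$j$ in the other. A collection of sets is strongly separated if all its pairs
are. We denote by $B_n$ the number of inclusion-wise maximal strongly separated
collections in $2^{[n]}$.
\medskip

The same number counts rhombus tilings of a $2n$-gon, commutation classes of
reduced words of the longest permutation in $S_n$, primitive sorting networks,
simple marked arrangements of $n$ pseudolines, and elements of the higher
Bruhat order $B(n,2)$; see~\cite{LZ,Eln,Kn,Fel,Zie}. Its logarithm has order
$n^2$, and the leading constant has been studied since Knuth's book~\cite{Kn}.
The best estimates that we know of are the following, valid for large $n$.

\begin{numitem}\label{eq:lower}
\cite{CDFS} ~$\log_2B_n\ge0.2721\,n^2$.
\end{numitem}
\begin{numitem}\label{eq:upper}
\cite{Dal} ~$\log_2B_n\le0.6496\,n^2$.
\end{numitem}

The constant in~\eqref{eq:upper} was preceded by $0.7925$ (Knuth~\cite{Kn}),
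$0.6975$ (Felsner~\cite{Fel}) and $0.6572$ (Felsner and Valtr~\cite{FV}).
Knuth conjectured that one bit per rhombus is asymptotically enough:
\begin{equation}\label{eq:knuth}
\log_2B_n\le\tfrac12n^2+o(n^2).
\end{equation}
Our main result is as follows.

\begin{theorem}\label{tm:main}
For all $n\ge3$,
$$
B_n\le8\cdot10^4\,n^9\,(11/5)^{n-2}\,B_{n-1}.
$$
Consequently, $B_n\le(11/5)^{n^2/2}\,2^{O(n\log n)}$, and
$\log_2B_n<0.5688\,n^2$ for large $n$.
\end{theorem}

In terms of the base $\beta$ in a bound $\beta^{n^2/2+o(n^2)}$, the
estimate~\eqref{eq:upper} gives about $2.461$, the theorem gives $2.2$, and
the conjecture asks for $2$. So we do not prove~\eqref{eq:knuth}.

Our starting point is an idea that Danilov, Karzanov and Koshevoy~\cite{DKK}
use for cubillages of the zonotope $Z(n,3)$. The tiles containing a given color
form a \emph{pie}. Contracting the pie leaves a smaller tiling with a
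\emph{membrane} in it, and this pair determines the original tiling. In the
plane a membrane is a monotone path. There the correspondence is classical:
membranes are Knuth's cutpaths, and the bounds in~\cite{Kn,FV,Dal} are obtained
by counting them. Felsner and Valtr showed that a tiling has at most
$4n\cdot2.487^n$ cutpaths, and Dallant sharpened the count with the help of the
zone theorem.

In~\cite{DKK} only the colors $1$ and $n$ are contracted. In the plane every
color is available, and we consider all $n$ contractions of a tiling together.
The argument has three parts.

(a) Every membrane receives a weight. It is a product of local factors, and the
weights of all membranes in a fixed tiling add up to at most $1$. Hence few
membranes can be heavy.

(b) The $n$ pies of a tiling $T$, each traversed in both directions, give $2n$
membranes. Each factor of their weights belongs to an edge of $T$ and is
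bounded below by a product of two terms, one for each end of the edge. So the
product of the $2n$ weights can be estimated vertex by vertex.

(c) The contribution of a vertex is bounded in terms of its degree and the
number of its \emph{wide} edges. The averages of these two quantities are
essentially $4$ and $2$ in every tiling. It follows that one of the $2n$
membranes is heavy.

The notion of a wide edge, and the fact that a vertex of degree at least $4$
has at most two of them, come from the work of Felsner and Kriegel~\cite{FK} on
triangles in arrangements. Averaging a sequential encoding over the choices
made in it is also a familiar device; see, e.g., Radhakrishnan~\cite{Rad}.

Section~\ref{sec:back} collects the facts on tilings, pies and membranes that we
need. Section~\ref{sec:stars} describes the stars of vertices.
Section~\ref{sec:weights} introduces the weights, states two local inequalities
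for them and derives Theorem~\ref{tm:main}. These inequalities are proved in
Section~\ref{sec:ineq}. The final Section~\ref{sec:cub} gives a consequence for
cubillages and chord separated collections.

\section{Backgrounds}\label{sec:back}

The material of this section is standard; see~\cite{Eln,LZ,DKK}. We assume
throughout that $n\ge3$.

\subsection{Rhombus tilings}\label{ssec:tilings}

Fix pairwise non-collinear vectors $\xi_1,\ldots,\xi_n$ in the upper
half-plane, numbered clockwise. The \emph{zonogon} $Z=Z(n,2)$ is the Minkowski
sum of the segments $[0,\xi_i]$. A \emph{rhombus tiling} $T$ is an edge-to-edge
subdivision of $Z$ into translates of the parallelograms
$[0,\xi_i]+[0,\xi_j]$, called \emph{rhombi}. An edge parallel to $\xi_i$ has
\emph{color} $i$ and is called an $i$-\emph{edge}.

The vertices of $T$ are labeled by subsets of $[n]$. The vertex $X$ is the point
$\sum_{i\in X}\xi_i$, and every $i$-edge joins a vertex $X$ with $i\notin X$ to
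the vertex $Xi$. In particular, the edges at one vertex have different colors,
so no two of them are collinear. The vertices on the boundary of $Z$ are the
sets $[j]$ and their complements.

\begin{theorem}{\rm\cite{LZ}}\label{tm:LZ}
The vertex sets of rhombus tilings of $Z(n,2)$ are exactly the maximal strongly
separated collections in $2^{[n]}$, and a tiling is determined by its vertex
set.
\end{theorem}

Thus there are $B_n$ tilings, for any choice of the generators.

We call a vertex \emph{inner} if it is not on the boundary of $Z$. An edge is
\emph{inner} if both its ends are inner, and \emph{outer} otherwise. Each pair
of colors occurs in exactly one rhombus, which implies that
\begin{numitem}\label{eq:count}
a tiling of $Z(n,2)$ has $n^2$ edges and $\binom{n-1}2$ inner vertices.
\end{numitem}

\subsection{Pies and membranes}\label{ssec:pies}

Fix a color $\ell$, and let $Z_\ell$ be the zonogon generated by the vectors
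$\xi_i$ with $i\ne\ell$. The $\ell$-\emph{pie} of $T$ is the union of the
rhombi having an $\ell$-edge. These rhombi form a strip joining the two
$\ell$-edges on the boundary of $Z$. So the pie has the form
$M+[0,\xi_\ell]$, where $M$ is a path that meets each line parallel to
$\xi_\ell$ at most once.

\medskip
\noindent\textbf{Contraction.} Remove the pie, and translate the part of $T$
lying beyond $M+\xi_\ell$ by $-\xi_\ell$. The result is a tiling $T/\ell$ of
$Z_\ell$ that contains the path $M$. A vertex $X$ of $T$ goes to $X-\ell$, and
the $\ell$-edges of $T$ collapse bijectively onto the vertices of $M$.
\medskip

To reverse the operation, one cuts $T/\ell$ along $M$, moves the two parts
apart by $\xi_\ell$ and fills the gap with rhombi. Therefore,
\begin{numitem}\label{eq:inj}
the tiling $T$ is determined by $\ell$, $T/\ell$ and $M$.
\end{numitem}

We shall traverse $M$ in both directions. For each $\ell$, fix a nonzero linear
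function $f_\ell$ with $f_\ell(\xi_\ell)=0$. A \emph{direction} is a pair
$\delta=(\ell,\varepsilon)$ with $\varepsilon=\pm1$. Put
$f:=\varepsilon f_\ell$. An edge of color other than $\ell$ is called
\emph{forward} at its end where $f$ is smaller, and \emph{backward} at the
other end.

\medskip
\noindent\textbf{Definition.} A $\delta$-\emph{membrane} in a tiling of
$Z_\ell$ is a path that starts at the vertex minimizing $f$, leaves each vertex
by a forward edge, and ends at the vertex maximizing $f$.
\medskip

The above path $M$, suitably oriented, is a $\delta$-membrane in $T/\ell$. We
denote it by $M_\delta(T)$.

Let $x$ be an inner vertex of a $\delta$-membrane, and suppose that the tiling
has $p$ backward and $q$ forward edges at $x$. Number the edges of each group in
increasing order of their angles with $-\xi_\ell$. If the membrane arrives by
the $i$-th backward edge and leaves by the $j$-th forward edge, then its
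\emph{passage} through $x$ is the quadruple
\begin{equation}\label{eq:passage}
(i,j;\,i',j'),\qquad\mbox{where}\quad i':=p+1-i,\quad j':=q+1-j.
\end{equation}

\begin{lemma}\label{lm:passage}
Let $e$ be an $\ell$-edge of $T$ with ends $u$ and $v=u+\xi_\ell$, and let $x$
be the corresponding vertex of $M_\delta(T)$.
\begin{itemize}
\item[\rm(i)] The edge $e$ is inner in $T$ if and only if $x$ is inner in
$T/\ell$.
\item[\rm(ii)] Suppose that $x$ is inner, with the passage $(i,j;i',j')$. Then
$T$ has $i$ backward and $j$ forward edges at $u$, and it has $i'$ backward and
$j'$ forward edges at $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u=X$ and $v=X\ell$. The set $X$ is an initial or final segment of
$[n]-\ell$ if and only if one of $X,X\ell$ is an initial or final segment of
$[n]$. This gives~(i).

The membrane divides a neighborhood of $x$ into two sectors. When the
contraction is reversed, the edges inside the sector containing $-\xi_\ell$ are
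attached to $u$, and the edges inside the other sector are attached to $v$. The
two edges of the membrane are doubled and appear at both $u$ and $v$. This
gives~(ii).
\end{proof}

\section{Stars of vertices}\label{sec:stars}

In this section $T$ is a fixed tiling of $Z(n,2)$. We classify the possible
stars of its inner vertices and then record three global estimates.

\subsection{Wide and narrow darts}\label{ssec:darts}

\noindent\textbf{Definitions.} A \emph{dart} is a pair $(v,e)$ formed by an
inner vertex $v$ and an edge $e$ at $v$. The line through $e$ divides the other
edges at $v$ into two groups. If they have sizes $j$ and $j'$, the dart has
\emph{type} $\{j,j'\}$. The dart is \emph{wide} if the angles at $v$ of the two
rhombi containing $e$ add up to more than $\pi$, and \emph{narrow} otherwise. We
denote the degree of $v$ by $k(v)$, and the number of wide darts at $v$ by
$\omega(v)$.
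\medskip

Every angle of a rhombus is less than $\pi$, so $j,j'\ge1$.

Consider an edge lying in two rhombi. The sums of their angles at the two ends
of the edge add up to $2\pi$. Neither sum equals $\pi$, because no vertex has two
collinear edges. Hence
\begin{numitem}\label{eq:onewide}
every edge carries at most one wide dart, and every inner edge carries one wide
dart and one narrow dart.
\end{numitem}

\begin{lemma}\label{lm:star}
Let $v$ be an inner vertex of degree $k$. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $k=3$, and all darts at $v$ are wide and have type $\{1,1\}$.
\item[\rm(ii)] All darts at $v$ are narrow, and each has a type $\{j,j'\}$ with
$j,j'\ge2$.
\item[\rm(iii)] $k\ge4$, and the darts at $v$ consist of $k-2$ narrow darts of
the types $\{t,k-1-t\}$, $t=1,\ldots,k-2$, together with two darts of a common
type $\{j,k-1-j\}$. If $j\in\{1,k-2\}$, both of these two darts are wide.
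Otherwise exactly one of them is wide.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cdots<\varphi_0<\varphi_1<\cdots$ be the polar angles of the edges at $v$,
where $\varphi_{t+k}=\varphi_t+2\pi$, and number the darts accordingly. Dart $t$
is wide if and only if $\varphi_{t+1}-\varphi_{t-1}>\pi$. So dart $t$ has just
one edge on its left exactly when dart $t+1$ is wide. Likewise, it has just one
edge on its right exactly when dart $t-1$ is wide. This gives~(i) when $k=3$,
and~(ii) when no dart is wide.

Now let $k\ge4$ and assume that dart $0$ is wide. Then
$\varphi_{k-1}-\varphi_1<\pi$. Let $j$ be the number of edges on the left of
dart $0$. These are the edges $1,\ldots,j$.

Take $t\in[k-1]$. The edges $1,\ldots,t-1$ lie on the right of dart $t$, and the
edges $t+1,\ldots,k-1$ lie on its left. Edge $0$ lies on its right if and only
if $t\le j$. Therefore the numbers of edges on the right of the darts
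$1,\ldots,k-1$ are
$$
1,\ \ldots,\ j,\ j,\ \ldots,\ k-2.
$$
The darts $2,\ldots,k-2$ are narrow, since $\varphi_{k-1}-\varphi_1<\pi$. By the
first paragraph, dart $1$ is wide if and only if $j=1$, and dart $k-1$ is wide
if and only if $j=k-2$. These two cases exclude each other, as $k\ge4$, and in
each of them the wide dart is one of the darts $j,j+1$.

So we obtain~(iii) by taking as the two additional darts dart $0$ and one of the
darts $j,j+1$, the wide one if there is such.
\end{proof}

\subsection{Global estimates}\label{ssec:global}

By~\eqref{eq:count} and~\eqref{eq:onewide}, the sums of $k(v)$ and of
$\omega(v)$ over the inner vertices are at most $2n^2$ and $n^2$, respectively.
Since $2\binom{n-1}2=n^2-3n+2$, we obtain
\begin{equation}\label{eq:averages}
\sum_{v\ \rm inner}(k(v)-4)\le6n\qquad\mbox{and}\qquad
\sum_{v\ \rm inner}(\omega(v)-2)\le3n.
\end{equation}

The next lemma will let us neglect the boundary.

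\begin{lemma}\label{lm:outer}
The tiling $T$ has at most $8n$ outer edges.
\end{lemma}
\begin{proof}
An edge at a boundary vertex $[j]$ leads either to $[j]\cup\{i\}$ with $i>j$, or
to $[j]-i$ with $i\le j$. We regard an edge of the first kind as the chord
$(j,i)$ of a convex polygon with the vertices $0,\ldots,n$. We regard an edge of
the second kind as the chord $(i,j+1)$ of another polygon, with the vertices
$1,\ldots,n+1$.

Suppose that two chords of the first kind cross, say $j<j'<i<i'$. Then the
triple $j'<i<i'$ shows that $[j]\cup\{i\}$ and $[j']\cup\{i'\}$ are not strongly
separated. Suppose that two chords of the second kind cross, say
$i<i'<j+1<j'+1$. Then the triple $i<i'<j+1$ shows the same for $[j]-i$ and
$[j']-i'$. Both conclusions contradict Theorem~\ref{tm:LZ}.

An $(n+1)$-gon has at most $2n-1$ pairwise non-crossing chords, its sides
included. So fewer than $4n$ edges meet the vertices $[j]$. Complementation
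preserves strong separation, so the same bound holds for the vertices
$[n]-[j]$.
\end{proof}

\section{Weights of membranes}\label{sec:weights}

Here we define the weights and deduce Theorem~\ref{tm:main} from two local
inequalities.

\subsection{Local weights}\label{ssec:local}

We use four sequences of numbers from the interval $[0,1]$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
 &j=1&j=2&j=3&j=4&j\ge5\\ \hline
a_j&1&5/11&0.2&0.11&0.072\cdot0.6^{\,j-5}\\
b_j&0&1/2&0.385&0.32&0.25\\
c_j&10/11&0.375&0.185&0.104&0.032\cdot0.36^{\,j-5}\\
d_j&1&6/11&0.4&0.36&0.305
\end{array}
\end{equation}
For positive integers $i,j$, define
$$
W(i,j):=\begin{cases}a_j&\mbox{if $i=1$,}\\ c_j&\mbox{if $i\ge2$,}\end{cases}
\qquad\qquad
N(i,j):=\begin{cases}b_j&\mbox{if $i=1$,}\\ d_j&\mbox{if $i\ge2$.}\end{cases}
$$
The function $W$ will serve the wide darts, and $N$ the narrow ones. The
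\emph{weight of a passage} is
$$
m(i,j;i',j'):=\max\{\,W(i,j)\,N(i',j'),\ \ N(i,j)\,W(i',j')\,\}.
$$

The first inequality concerns the ways of continuing a membrane by one edge.

\begin{prop}\label{pr:step}
For all positive integers $i,i',q$,
$$
\sum_{j=1}^qm(i,j;\,i',q+1-j)\le1.
$$
\end{prop}

The second one concerns a star. Define the \emph{value} of a dart of type
$\{j,j'\}$ to be
$$
\sqrt{W(j,j')\,W(j',j)}\ \ \mbox{if it is wide},\qquad
\sqrt{N(j,j')\,N(j',j)}\ \ \mbox{if it is narrow}.
$$
Let $\sigma(v)$ be the product of the values of all darts at $v$. Put
$$
\kappa:=(5/11)^2,\qquad\lambda:=0.183,\qquad\nu:=\lambda/\kappa=0.88572.
$$

\begin{prop}\label{pr:star}
Every inner vertex $v$ of a rhombus tiling satisfies
$$
\sigma(v)\ge\kappa\,\lambda^{k(v)-4}\,\nu^{\omega(v)-2}.
$$
\end{prop}

We postpone the proofs of both propositions to Section~\ref{sec:ineq}.

\subsection{Heavy membranes}\label{ssec:heavy}

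\noindent\textbf{Definition.} Let $M$ be a $\delta$-membrane in a tiling of
$Z_\ell$. Its \emph{weight} $\mu(M)$ is a product of factors, one for each
vertex of $M$ except the last. The factor of an inner vertex is the weight of
the passage through it. The factor of a boundary vertex is $1/n$.

\begin{lemma}\label{lm:total}
For any direction $\delta=(\ell,\varepsilon)$ and any tiling of $Z_\ell$, the
weights of all $\delta$-membranes in this tiling add up to at most $1$.
\end{lemma}
\begin{proof}
Fix an initial part of a membrane, ending at a vertex $x$ other than the last
one. We claim that the factors of $x$, summed over all forward edges at $x$,
give at most $1$.

If $x$ is on the boundary, this holds because $x$ has fewer than $n$ edges. If
$x$ is inner, then the initial part determines the numbers $i,i'$
in~\eqref{eq:passage}, and the claim is Proposition~\ref{pr:step}.

So the factors can be regarded as the transition probabilities of a random walk
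along forward edges, which stops with the remaining probability. The weight of
a membrane is the probability that the walk traces it. These events are
disjoint for different membranes.
\end{proof}

\begin{lemma}\label{lm:heavy}
For every tiling $T$ of $Z(n,2)$, there is a direction $\delta$ such that
$$
\mu(M_\delta(T))\ge\theta_n:=\frac{(5/11)^{n-2}}{4\cdot10^4\,n^8}.
$$
\end{lemma}
\begin{proof}
Let $\Theta$ be the product of the weights $\mu(M_\delta(T))$ over all $2n$
directions. We group its factors according to the edges of $T$. An $\ell$-edge
gives one vertex of the membrane for each of the two directions $(\ell,\pm1)$.

By Lemma~\ref{lm:passage}(i), an outer edge contributes at most two factors,
each equal to $1/n$. By Lemma~\ref{lm:outer}, the outer edges together
contribute at least $n^{-16n}$.

Now let $e$ be an inner $\ell$-edge with ends $u$ and $v=u+\xi_\ell$, and let
$(i,j;i',j')$ be its passage for the direction $(\ell,1)$. Its passage for the
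direction $(\ell,-1)$ is then $(j,i;j',i')$. By Lemma~\ref{lm:passage}(ii), the
darts $(u,e)$ and $(v,e)$ have the types $\{i,j\}$ and $\{i',j'\}$.
By~\eqref{eq:onewide}, exactly one of them is wide. If it is $(u,e)$, then
$$
m(i,j;i',j')\,m(j,i;j',i')\ge W(i,j)\,W(j,i)\cdot N(i',j')\,N(j',i').
$$
The other case is symmetric. In both cases the contribution of $e$ is at least
the product of the squared values of its two darts.

All values are at most $1$. So the estimate remains valid if we also multiply by
the squared values of the darts on outer edges. This gives
$$
\Theta\ge n^{-16n}\prod_{v\ \rm inner}\sigma(v)^2.
$$
Since $\lambda,\nu<1$, Proposition~\ref{pr:star} together
with~\eqref{eq:count} and~\eqref{eq:averages} implies
$$
\prod_{v\ \rm inner}\sigma(v)\ge\kappa^{\binom{n-1}2}\lambda^{6n}\nu^{3n}
\ge\left((5/11)^{n-2}\lambda^6\nu^3\right)^n.
$$
Hence $\Theta^{1/(2n)}\ge n^{-8}(5/11)^{n-2}\lambda^6\nu^3$. As
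$\lambda^6\nu^3>2.6\cdot10^{-5}$, the geometric mean of the $2n$ weights is at
least $\theta_n$, and so is the largest of them.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{tm:main}.} For each tiling $T$ of
$Z(n,2)$, choose a direction $\delta=(\ell,\varepsilon)$ as in
Lemma~\ref{lm:heavy}. By~\eqref{eq:inj}, the triple
$(\delta,\,T/\ell,\,M_\delta(T))$ determines $T$.

There are $2n$ choices for $\delta$ and $B_{n-1}$ choices for $T/\ell$. By
Lemma~\ref{lm:total}, a given tiling of $Z_\ell$ has at most $1/\theta_n$
$\delta$-membranes of weight at least $\theta_n$. Therefore
$$
B_n\le2nB_{n-1}/\theta_n=8\cdot10^4\,n^9\,(11/5)^{n-2}B_{n-1}.
$$
Since $B_2=1$, it follows that
$$
B_n\le(8\cdot10^4)^n\,(n!)^9\,(11/5)^{\binom{n-1}2}.
$$
Finally, $\frac12\log_2(11/5)=0.56875\ldots$ \hfill$\Box$

\medskip
\noindent\textbf{Remark 1.} The proof does not bound the number of all
membranes in a tiling. It counts only the heavy ones, and this is enough
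because we are free to choose the color to be contracted.

\section{Proofs of the local inequalities}\label{sec:ineq}

Each proposition reduces to a short list of small cases and one estimate that
covers all the large ones.

\subsection{Proof of Proposition~\ref{pr:step}}\label{ssec:step}

Denote the sum in question by $S(q)$. It is symmetric in $i$ and $i'$, and it
depends only on which of them equal $1$. So there are three cases.

The ratios $W/N$ tell which of the two products in $m$ is larger. With the
convention $a_1/b_1=\infty$, table~\eqref{eq:table} gives
\begin{equation}\label{eq:ratios}
\frac{a_1}{b_1}>\frac{c_1}{d_1}=\frac{a_2}{b_2}>\frac{c_2}{d_2}>
\frac{a_3}{b_3}>\frac{c_3}{d_3}>\frac{a_4}{b_4}>\frac{c_4}{d_4}>0.288,
\end{equation}
whereas $a_j/b_j\le0.288$ and $c_j/d_j\le0.288$ for all $j\ge5$. Therefore,
\begin{numitem}\label{eq:smaller}
if $j<j'$ and $j\le4$, then $m(i,j;i',j')=W(i,j)\,N(i',j')$; symmetrically, if
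$j'<j$ and $j'\le4$, then $m(i,j;i',j')=N(i,j)\,W(i',j')$.
\end{numitem}
For $j=j'\le4$, the weight of the passage equals $a_jb_j$ if $i=i'=1$, equals
$a_jd_j$ if $i=1<i'$, and equals $c_jd_j$ if $i,i'\ge2$.

\medskip
\emph{Case 1}: $q\le7$. The above rules determine all the terms. For instance,
if $i=1<i'$, then
\begin{align*}
S(1)&=a_1d_1=1,\\
S(2)&=a_1d_2+b_2c_1=6/11+5/11=1,\\
S(3)&=a_1d_3+a_2d_2+b_3c_1=0.4+30/121+0.35<0.998,\\
S(4)&=a_1d_4+a_2d_3+b_3c_2+b_4c_1<0.978.
\end{align*}
The complete list of the values $S(q)$, rounded up, is as follows. The entries
equal to $1$ are exact.
$$
\begin{array}{c|ccccccc}
q&1&2&3&4&5&6&7\\ \hline
i=i'=1&0&1&0.998&0.990&0.868&0.856&0.863\\
i=1<i'&1&1&0.998&0.978&0.896&0.896&0.912\\
i,i'\ge2&0.910&0.992&0.932&0.955&0.899&0.917&0.934
\end{array}
$$

\emph{Case 2}: $q\ge8$. Put $j'=q+1-j$. At least one of $j,j'$ is now $5$ or
more, and $N(i,j)$ does not depend on $j$ for $j\ge5$. We claim that
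$$
m(i,j;i',j')\le W(i,j)\,N(i',5)+N(i,5)\,W(i',j').
$$
Indeed, if one of $j,j'$ is at most $4$, this follows from~\eqref{eq:smaller}.
If both are at least $5$, the right-hand side is the sum of the two products
whose maximum is taken. Summing over $j$, we obtain
$$
S(q)\le N(i',5)\sum_{j\ge1}W(i,j)+N(i,5)\sum_{j\ge1}W(i',j).
$$
From~\eqref{eq:table},
\begin{align*}
\sum_{j\ge1}a_j&=1+\tfrac5{11}+0.2+0.11+0.18<1.945,\\
\sum_{j\ge1}c_j&=\tfrac{10}{11}+0.375+0.185+0.104+0.05<1.624.
\end{align*}
So in the three cases $S(q)$ is at most
$$
0.5\cdot1.945,\qquad0.305\cdot1.945+0.25\cdot1.624,\qquad0.61\cdot1.624,
$$
respectively. These numbers are $0.9725$, $0.999225$ and $0.99064$.
\hfill$\Box$

\subsection{Proof of Proposition~\ref{pr:star}}\label{ssec:star}

Write $k=k(v)$, $\omega=\omega(v)$ and $\sigma=\sigma(v)$. Since
$\nu=\lambda/\kappa$, we have to show that
\begin{equation}\label{eq:goal}
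\sigma\ge\kappa^{3-\omega}\lambda^{k+\omega-6}.
\end{equation}
We go through the alternatives of Lemma~\ref{lm:star}. In the tables below,
values of $\sigma$ and lower bounds for it are rounded down, and the right-hand
side of~\eqref{eq:goal} is rounded up.

\medskip
\emph{Case 1}: $k=3$. Then $\omega=3$ and $\sigma=a_1^3=1$. The right-hand side
of~\eqref{eq:goal} is also $1$.

\medskip
\emph{Case 2}: $\omega=0$. Every dart has the value $\sqrt{d_jd_{j'}}$ for some
$j,j'\ge2$ with $j+j'=k-1$. In particular, $k\ge5$. Let $D_k$ be the least of
the products $d_jd_{j'}$ over such pairs. Then $\sigma\ge D_k^{k/2}$, and we
have
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
k&D_k&D_k^{k/2}&\kappa^3\lambda^{k-6}\\ \hline
5&d_2^2&4.828\cdot10^{-2}&4.820\cdot10^{-2}\\
6&d_2d_3&1.038\cdot10^{-2}&8.820\cdot10^{-3}\\
7&d_3^2&1.638\cdot10^{-3}&1.615\cdot10^{-3}\\
8&d_3d_4&4.29\cdot10^{-4}&2.96\cdot10^{-4}\\
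9&d_3d_5&7.73\cdot10^{-5}&5.41\cdot10^{-5}\\
10&d_4d_5&1.59\cdot10^{-5}&9.90\cdot10^{-6}\\
11&d_5^2&2.12\cdot10^{-6}&1.82\cdot10^{-6}
\end{array}
$$
For $k\ge11$ we have $D_k^{k/2}=0.305^k$. Since $0.305>\lambda$, the inequality
for $k=11$ implies those for all larger $k$.

\medskip
It remains to consider alternative~(iii) of Lemma~\ref{lm:star}. The product of
the values of the $k-2$ narrow darts listed there is
$$
P_k:=\prod_{t=1}^{k-2}N(t,k-1-t)=b_{k-2}\,d_1d_2\cdots d_{k-3}.
$$
Explicitly,
$$
P_4=\frac12,\qquad P_5=0.21,\qquad P_6=\frac{0.768}{11},\qquad
P_k=\frac{0.216}{11}\cdot0.305^{\,k-7}\quad(k\ge7).
$$
Note also that $0.6\cdot0.305=\lambda$.

\medskip
\emph{Case 3}: $\omega=2$. The two remaining darts are wide and have the type
$\{1,k-2\}$. Hence $\sigma=a_{k-2}\,c_1P_k$. For $k=4$ this gives
$\sigma=\frac5{11}\cdot\frac{10}{11}\cdot\frac12=\kappa$, as required. Further,
$$
\renewcommand{\arraystretch}{1.2}
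\begin{array}{c|ccc}
k&5&6&7\\ \hline
\sigma&3.818\cdot10^{-2}&6.981\cdot10^{-3}&1.285\cdot10^{-3}\\
\kappa\lambda^{k-4}&3.781\cdot10^{-2}&6.920\cdot10^{-3}&1.267\cdot10^{-3}
\end{array}
$$
From $k=7$ on, both sides of~\eqref{eq:goal} are multiplied by $\lambda$ when
$k$ increases by $1$.

\medskip
\emph{Case 4}: $\omega=1$. One of the two remaining darts is wide and the other
is narrow. Their common type is $\{j,j'\}$ with $j,j'\ge2$ and $j+j'=k-1$.
Putting $g_j:=c_jd_j$, we have
$$
\sigma=\sqrt{g_jg_{j'}}\,P_k.
$$
For $k=5$ this gives $\sigma=g_2P_5>0.0429>\kappa^2$, as required.

For $k\ge6$ we use the estimate
$$
g_j\ge0.073\cdot0.36^{\,j-3}\qquad(j\ge2).
$$
It holds for $j=2,3,4,5$, since $g_2>0.204$, $g_3=0.074$, $g_4=0.03744$ and
$g_5=0.00976$. From $j=5$ on, both sides are geometric with the ratio $0.36$.
The estimate implies
$$
\sigma\ge0.073\cdot0.6^{\,k-7}P_k.
$$
For $k=6$ we obtain $\sigma>0.0084>\kappa^2\lambda$. For $k\ge7$ we obtain
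$$
\sigma\ge0.073\cdot\frac{0.216}{11}\,\lambda^{k-7}>0.001433\,\lambda^{k-7}
>\kappa^2\lambda^{k-5},
$$
because $\kappa^2\lambda^2<0.001430$.

This proves Proposition~\ref{pr:star}, and with it Theorem~\ref{tm:main}.
\hfill$\Box$

\medskip
\noindent\textbf{Remark 2.} We do not claim that the weights~\eqref{eq:table}
are optimal. They were chosen to keep the verification short. The same scheme
with $\kappa=1/4$ would prove~\eqref{eq:knuth}, but we have not found weights
that achieve this.

\section{Counting cubillages}\label{sec:cub}

A \emph{cubillage} is a fine zonotopal tiling of the three-dimensional cyclic
zonotope $Z(n,3)$. Let $Q_n$ be the number of cubillages. By a theorem of
Galashin~\cite{Gal}, $Q_n$ is also the number of maximal \emph{chord separated}
collections in $2^{[n]}$. Here sets $X,Y$ are chord separated if there are no
$i<j<k<l$ with $i,k$ in one of $X-Y$, $Y-X$ and $j,l$ in the other.

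\begin{corollary}\label{cor:cub}
We have $Q_n\le(11/5)^{n^3/6}\,2^{O(n^2\log n)}$. In particular,
$\log_2Q_n<0.1896\,n^3$ for large $n$.
\end{corollary}
\begin{proof}
By~\cite[Proposition~3.4]{DKK}, contraction of the $n$-pie gives a bijection
between the cubillages of $Z(n,3)$ and the pairs formed by a cubillage of
$Z(n-1,3)$ and an s-membrane in it. An s-membrane is a two-dimensional
subcomplex that projects bijectively onto a rhombus tiling of $Z(n-1,2)$.
By~\cite[Theorem~3.2]{DKK}, it is determined by its vertex set, which is a
maximal strongly separated collection in $2^{[n-1]}$.

Hence $Q_n\le Q_{n-1}B_{n-1}$. Since $Q_3=1$, we obtain
$Q_n\le B_3B_4\cdots B_{n-1}$, and it remains to apply Theorem~\ref{tm:main} to
each factor.
\end{proof}

\end{document}
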